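# High-frequency universality for isotropic random fields on the sphere, and the conjectures of Marinucci and Peccati

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marinucci and Peccati conjectured that a Hermite polynomial of an isotropic Gaussian field on $S^2$ is asymptotically Gaussian at high frequency if and only if its power spectrum can be estimated consistently from one realization. We prove this for every rotation-covariant polynomial functional of a Gaussian process, local or not, with no assumption on the spectrum. One direction follows from a sharp deterministic inequality: every real spherical harmonic of degree $\ell$ has kurtosis at least $3-O(\ell^{-1/2})$. For the larger class of noise-stable fields we prove that the high-frequency limits are exactly the Gaussian variance mixtures. For polynomial local models we give an explicit necessary and sufficient condition for the central limit theorem, which proves a second conjecture of Marinucci and Peccati. For power-law spectra we compute the limit law.

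## 1. Introduction

Let $dx$ be the uniform probability measure on $S^2$ and $o$ the north pole. Let $V_\ell$ be the space of real spherical harmonics of degree $\ell$. It has dimension $N=2\ell+1$ and the standard real orthonormal basis $(Y_{\ell m})$. A finite-variance field with rotation-invariant law (an *isotropic* field) has an expansion
$$T=\sum_\ell T_\ell,\qquad T_\ell=\sum_m a_{\ell m}Y_{\ell m},\qquad \mathbb E a_{\ell m}^2=C_\ell .$$
We consider only $\ell\ge1$ with $C_\ell>0$, and put
$$X_\ell=\frac{T_\ell}{\sqrt{NC_\ell}},\qquad S_\ell=\frac{\sum_m a_{\ell m}^2}{NC_\ell}=\int X_\ell^2\,dx,\qquad v_\ell=\operatorname{Var}S_\ell,\qquad \kappa_\ell=\mathbb EX_\ell(o)^4-3 .$$
Thus $X_\ell(o)=a_{\ell0}/\sqrt{C_\ell}$, and $v_\ell$ is the *cosmic variance*. Let $\zeta$ denote an independent standard normal variable. The field is *high-frequency ergodic* (HFE) if $v_\ell\to0$. It is *high-frequency Gaussian* (HFG) if $X_\ell(o)\Rightarrow\zeta$.

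### 1.1 Previous results

The coefficients of a non-Gaussian isotropic field cannot be independent [BM], and little is known about their laws. The benchmark examples are the *local models* $F(G)$. Here $G$ is a centred, unit-variance, isotropic Gaussian field with covariance $\Gamma(x\cdot y)$. Write
$$\Gamma^n=\sum_\ell\gamma^{(n)}_\ell P_\ell,\qquad \gamma^{(n)}_\ell=(2\ell+1)c^{(n)}_\ell ,$$
omitting the superscript when $n=1$. The Hermite field $H_n(G)$ has power spectrum $n!\,c_\ell^{(n)}$. As in [MP1], we assume $c_\ell>0$ for all $\ell\geq 0$.

* **Central limit theorems.** Marinucci and Peccati [MP1] characterized HFG for $H_q(G)$ by contraction integrals, and obtained explicit sufficient conditions for $q=2,3$. They introduced the Markov chain with $Z_0=0$ and Clebsch–Gordan transitions $\mathbb P(Z_{p+1}=k\mid Z_p=j)=\sum_i\gamma_i(C^{k0}_{i0j0})^2$. Their Conjecture A says that, for every $q$, HFG follows from
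$$\sup_j\mathbb P(Z_p=j\mid Z_q=\ell)\to0\qquad(1\le p<q).\tag{1}$$
Their Conjecture B proposes that a condition of this type is necessary and sufficient on homogeneous spaces of compact groups, as it is on the torus [MP3].

* **Ergodicity.** In [MP2] they conjectured that "HFE and HFG are equivalent in the case of Hermite type Gaussian subordinations (and most probably even in more general circumstances)", and analysed the quadratic case.

* **Grey fields.** Beghin, Leonenko and Marinucci [BLM] describe the coefficient laws of local models as virtually impossible to compute. They introduce instead *grey* fields, whose coefficients are Gaussian variance mixtures by construction.

I know of no earlier resolution of these conjectures, nor of a description of the non-Gaussian limits of local models.

### 1.2 New results

**Theorem 1 (all isotropic fields).** *There is an absolute constant $C$ such that every $f\in V_\ell$ satisfies*
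$$\int f^4\,dx\ \ge\ (3-C\ell^{-1/2})\Big(\int f^2\,dx\Big)^2 .$$
*Hence every isotropic field with finite fourth moments satisfies*
$$3+\kappa_\ell\ge(3-C\ell^{-1/2})(1+v_\ell).$$
*In particular, $\kappa_\ell\to0$ implies HFE.*

The constant $3$ is sharp. If $T_\ell$ is an independent random multiple of a Gaussian multipole, then $3+\kappa_\ell=\frac{3N}{N+2}(1+v_\ell)$. So the grey fields of [BLM] are asymptotically extremal.

For the next results, let $\mathfrak h$ be a real separable Hilbert space with a continuous orthogonal action of $SO(3)$. Let $W$ be an isonormal Gaussian process on $\mathfrak h$. Rotations act on $L^2(\sigma(W))$ by $U_gI_n(f)=I_n(g^{\otimes n}f)$, where $I_n$ is the multiple Wiener integral. Call $T$ *covariant* if $U_gT(x)=T(gx)$. Such a field is isotropic. Let $J_q$ be the projection onto the Wiener chaoses of order at most $q$. A covariant field is

* *polynomial of degree at most $q$* if $J_qT(o)=T(o)$;
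* *noise stable* if $\sup_\ell\|X_\ell(o)-J_qX_\ell(o)\|_2\to0$ as $q\to\infty$.

The second term is borrowed from [BKS]. Polynomial fields include all rotation-covariant finite-order perturbations of Gaussian initial data, with arbitrary nonlocal kernels.

**Theorem 2 (ergodicity equals Gaussianity).** *For a polynomial field of degree at most $q$, the following are equivalent:*

1. *HFE;*
2. *HFG;*
3. *$\kappa_\ell\to0$;*
4. *for every $M$, the vector $(a_{\ell m}/\sqrt{C_\ell})_{|m|\le M}$ converges in law to a standard Gaussian vector.*

*Moreover,*
$$d_{TV}(X_\ell(o),\zeta)\le C_q\big(v_\ell^{1/(16q)}+\ell^{-1/8}\big),$$
*with a constant depending only on $q$.*

This proves the conjecture of [MP2]. It also extends the fourth moment theorem [NuP], for these fields, to sums of different chaoses.

The next theorem describes what happens without ergodicity. Let $D_\ell$ be the cap of radius $r_\ell$ about $o$, where $r_\ell\to0$ and $\ell r_\ell\to\infty$. For $x\in D_\ell$, let $g_x$ be the rotation of smallest angle taking $o$ to $x$. Fix $M\ge 0$, and consider the normalized coefficients computed with pole at $x$:
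$$\alpha_\ell(x)=C_\ell^{-1/2}\big(\langle T,g_xY_{\ell m}\rangle\big)_{|m|\le M}.$$
The entry $m=0$ is $X_\ell(x)$. For a *single realization* of $T$, let $\mu_\ell$ be the distribution of $\alpha_\ell(x)$ when $x$ is uniform in $D_\ell$. Let $\Sigma_\ell$ be its second-moment matrix, and let $R_\ell$ be the average of $X_\ell^2$ over $D_\ell$. Write $\mathcal W_2$ for the quadratic Wasserstein distance.

**Theorem 3 (universality).** *For every noise-stable field,*
$$\mathbb E\,\mathcal W_2\big(\mu_\ell,\mathsf N(0,\Sigma_\ell)\big)^2\longrightarrow0.\tag{2}$$
*Furthermore:*

(a) *The law of $(a_{\ell m}/\sqrt{C_\ell})_{|m|\le M}$ is at $\mathcal W_2$-distance $o(1)$ from the mixture $\mathbb E\,\mathsf N(0,\Sigma_\ell)$.*

(b) *The subsequential limit laws of $X_\ell(o)$, over all noise-stable fields, are exactly the laws of $\sqrt R\,\zeta$ with $R\ge0$ and $\mathbb ER=1$.*

(c) *HFG holds if and only if $R_\ell\to1$ in probability. It holds whenever $\kappa_\ell\to0$.*

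(d) *Some noise-stable fields are HFE but not HFG.*

So the mixture form postulated in [BLM] is forced at high frequency. Part (d) shows that bounded degree cannot be dropped from Theorem 2.

**Theorem 4 (explicit criterion).** *Let $F$ be a polynomial of degree $q\ge2$. Then $F(G)$ is HFG if and only if*
$$c^{(q-1)}_{\ell+d}\big/c^{(q)}_\ell\to0\qquad\text{for every }d\in\mathbb Z.\tag{3}$$
*An equivalent condition is that $\mathbb P(Z_p=j\mid Z_q=\ell)\to0$ for each fixed $j$ and each $1\le p<q$. Hence Conjecture A is true. Condition (1) is not necessary, even for $q=2$, so Conjecture B fails in that form.*

**Theorem 5 (limit law of local models).** *Suppose $c_\ell\sim c\,\ell^{-\alpha}$ with $c>0$ and $\alpha>2$. Let $F=\sum\beta_nH_n$ be nonconstant, with $\sum n^{1+\alpha}n!\beta_n^2<\infty$. Then $F(G)$ is noise stable, and its coefficients satisfy*
$$\frac{a_{\ell0}}{\sqrt{c_\ell}}\Rightarrow\zeta\Big(\int F'(G)^2\,d\nu\Big)^{1/2},\qquad d\nu=\frac{d\vartheta\,d\varphi}{2\pi^2}\ \text{ in polar coordinates.}$$

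For the cosmological model $F(x)=x+f_{NL}(x^2-1)$, the limiting characteristic function is therefore
$$\det(I+4f_{NL}^2t^2\mathsf K)^{-1/2}\exp\Big(-\tfrac{t^2}2\big\langle1,(I+4f_{NL}^2t^2\mathsf K)^{-1}1\big\rangle\Big),$$
where $\mathsf K$ is the operator on $L^2(\nu)$ with kernel $\Gamma(x\cdot y)$.

## 2. Standard tools

**Representations** (see [VMK]). Representations of $SO(3)$ are real and orthogonal. The *spin $L$* part of a representation is its $V_L$-isotypic component, and a subscript $L$ denotes projection onto it. We use Schur's lemma and the multiplicity-free decomposition
$$V_j\otimes V_k=\bigoplus_{L=|j-k|}^{j+k}V_L .$$
The symmetric tensors in $V_\ell\otimes V_\ell$ are those of even spin.

Put $b_n=4^{-n}\binom{2n}n$, so that $(\pi(n+\frac12))^{-1/2}\le b_n\le(\pi(n+\frac14))^{-1/2}$. Adams' formula states that
$$\tau(j,k,L):=\frac12\int_{-1}^1P_jP_kP_L=\frac{(C^{L0}_{j0k0})^2}{2L+1}=\frac{b_{s-j}b_{s-k}b_{s-L}}{(2s+1)b_s}\tag{4}$$
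when $2s=j+k+L$ is even and the triangle inequalities hold. Otherwise $\tau=0$. Also $\sum_L(2L+1)\tau(j,k,L)=1$.

Elements of $\mathcal X\otimes\mathcal Y$ are viewed as Hilbert–Schmidt operators $\mathcal Y\to\mathcal X$. Thus $xy^*$ is the contraction of $x$ and $y$ over $\mathcal Y$, and
$$\|xy^*\|^2=\langle x^*x,y^*y\rangle\le\|x\|^2\|y\|^2 .$$
Unmarked norms are Hilbert or Hilbert–Schmidt norms.

**Wiener chaos** (see [J], [NP]). If $X=J_qX$, hypercontractivity gives $\|X\|_p\le(p-1)^{q/2}\|X\|_2$ for $p\ge2$. The diagram formula expresses $\mathbb E\prod_iI_{n_i}(f_i)$ as the sum of all complete contractions of $\bigotimes_if_i$ that join only indices of different factors.

Finally, if $X=\sum_{n=1}^qI_n(f_n)$ has variance $1$, then
$$d_{TV}(X,\zeta)\le C_q\max_{1\le r<n\le q}\|f_n\otimes_rf_n\|^{1/2}.\tag{5}$$
This follows from the Malliavin–Stein bound $d_{TV}\le2\,\mathbb E|1-\langle DX,-DL^{-1}X\rangle|$ [NP, Ch. 5]. Indeed, the variable inside the absolute value is a linear combination of multiple integrals of the tensors $f_n\otimes_rf_{n'}$ with $1\le r\le n'\le n$ and $r<n$. These satisfy $\|f_n\otimes_rf_{n'}\|^2\le\|f_n\otimes_{n-r}f_n\|\,\|f_{n'}\|^2$.

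## 3. Proof of Theorem 1

Let $\|f\|=1$ and $p_L=\|(f\otimes f)_L\|^2$. Then $\sum p_L=1$, $p_0=1/N$, and $p_L=0$ for odd $L$. With $e=Y_{\ell0}$ we have
$$f(go)^2=N\langle f\otimes f,g(e\otimes e)\rangle,\qquad \|(e\otimes e)_L\|^2=(2L+1)\tau(\ell,\ell,L).$$
Schur orthogonality gives
$$\int f^4dx=\sum_L\omega_Lp_L,\qquad\omega_L=N^2\tau(\ell,\ell,L),\qquad\omega_0=N.\tag{6}$$

**Step 1: positivity.** The argument is in the spirit of the Welch bounds [We]. Let $\mathsf L_1,\mathsf L_2,\mathsf L_3$ be the real skew-symmetric generators of rotations on $V_\ell$, and let $\Lambda=\ell(\ell+1)$. By the Casimir identity, the operator $\Omega=\Lambda^{-1}\sum_i\mathsf L_i\otimes\mathsf L_i$ acts on spin $L$ as the scalar
$$t_L=1-\frac{L(L+1)}{2\Lambda}\in[-1,1].$$
For each $k\ge0$,
$$\sum_Lp_Lt_L^k=\langle f\otimes f,\Omega^k(f\otimes f)\rangle=\Lambda^{-k}\sum_{i_1,\dots,i_k}\langle f,\mathsf L_{i_1}\cdots\mathsf L_{i_k}f\rangle^2 .$$
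The left side is unchanged when $f$ is replaced by $gf$. Average over $g$, apply Jensen's inequality to each square, and use $\int\langle gf,Bgf\rangle\,dg=\operatorname{tr}B/N$. This gives
$$\sum_Lp_Lt_L^k\ge\frac{\operatorname{tr}\Omega^k}{N^2}=\sum_{L=0}^{2\ell}\frac{2L+1}{N^2}\,t_L^k .\tag{7}$$
The function $\phi(t)=(1+\varepsilon-t^2)^{-1/2}$ has nonnegative Taylor coefficients for every $\varepsilon>0$. So (7) remains true with $\phi(t_L)$ in place of $t_L^k$.

**Step 2: comparison of weights.** Let $L=2j$ and $y=j/\ell$. By (4) and the bounds on $b_n$, uniformly in $0\le j\le\ell$,
$$\Big(\frac4{\pi\omega_L}\Big)^2\le\frac{16(j+\frac12)^2(2\ell+2j+1)^2(\ell-j+\frac12)}{N^4(\ell+j+\frac14)}=4y^2(1-y^2)+O(\ell^{-1}).$$
Also $1-t_L^2=4y^2(1-y^2)+O(\ell^{-1})$. Take $\varepsilon=A/\ell$ with $A$ a large absolute constant. Then $\omega_L\ge\frac4\pi\phi(t_L)$ for all even $L$. Treating $L=0$ separately in (6) and using Step 1, we get
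$$\int f^4dx\ge1-\frac{4\phi(1)}{\pi N}+\frac4\pi\sum_{L=0}^{2\ell}\frac{2L+1}{N^2}\phi(t_L).$$

The probability measure $\sum_L(2L+1)N^{-2}\delta_{t_L}$ gives the interval $[t_L,1]$ the mass
$$(L+1)^2/N^2=(1-t_L)/2+O(\ell^{-1}).$$
It is therefore within Kolmogorov distance $O(\ell^{-1})$ of the uniform law on $[-1,1]$. Both $\phi(1)$ and the total variation of $\phi$ are $O(\ell^{1/2})$. Moreover $\frac12\int_{-1}^1\phi=\frac\pi2-O(\ell^{-1/2})$. Hence $\int f^4dx\ge3-O(\ell^{-1/2})$.

For a random field, apply this to each realization of $X_\ell$ and take expectations. ∎

## 4. Contractions of equivariant tensors

For a unit vector $u\in V_\ell$, put
$$\theta(u,L)=\frac{N\,\|(u\otimes u)_L\|^2}{2L+1}.$$
Let $V_\ell^M$ be the span of the $Y_{\ell m}$ with $|m|\le M$.

**Lemma 6.**

(a) *We have $\theta(Y_{\ell0},L)\le C\big((L+1)^{-1}+\ell^{-1/2}\big)$ and $\sum_{L\le K}(2L+1)\theta(Y_{\ell0},L)\le C(K+1)$.*

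(b) *There is a bounded function $\varepsilon_M(L)$, tending to $0$ as $L\to\infty$, such that $\theta(u,L)\le\varepsilon_M(L)$ for all $\ell$ and all unit $u\in V_\ell^M$.*

(c) *If $u\in V_\ell^M$ is a unit vector and $\beta=\operatorname{dist}(o,go)\le\pi/2$, then $|\langle gu,u\rangle|\le C_M(\ell\beta)^{-1/2}$.*

*Proof.* (a) Odd $L$ contribute nothing. By (4),
$$\theta(Y_{\ell0},2j)=N\tau(\ell,\ell,2j)\le \frac C{j+1}\Big(\frac\ell{\ell-j+1}\Big)^{1/2}.$$
This is $O(1/(L+1))$ for $L=2j\le\ell$, and $O(\ell^{-1/2})$ otherwise. That proves the first bound, and the second when $K\le\ell$. When $K>\ell$, use that the full sum equals $N$.

(b) Expand $u$ in the complex weight vectors $e_m$. It suffices to treat $e_m\otimes e_{m'}$ for fixed $m,m'$. Put $\mu=-m'$ and $z_n=C^{\ell\mu}_{L,n;\,\ell,\mu-n}$, so that $\sum_nz_n^2=1$. The symmetry of the $3j$ symbol gives
$$\frac{N\|(e_m\otimes e_{m'})_L\|^2}{2L+1}=z_{-m-m'}^2\le1 .$$
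The Casimir equation for the spin-$\ell$ vector $(z_n)$ in the complexification of $V_L\otimes V_\ell$ reads
$$-L(L+1)z_n=2n(\mu-n)z_n+w_nz_{n+1}+w_{n-1}z_{n-1},$$
where
$$w_n=\sqrt{L(L+1)-n(n+1)}\,\sqrt{\ell(\ell+1)-(\mu-n)(\mu-n-1)}.$$
Take any sequence with $L\to\infty$ and $\ell\ge L/2$. Along a subsequence, $L/\ell\to s\in[0,2]$ and $(z_n)$ converges pointwise to a square-summable sequence on $\mathbb Z$. Dividing the recurrence by $L\ell$ shows that the limit satisfies $z_{n+1}+z_{n-1}=-sz_n$. Taking Fourier transforms shows that the limit is zero. This proves (b).

(c) Put $a=|m-m'|$ and $b=|m+m'|$. Wigner's formula gives
$$|\langle ge_m,e_{m'}\rangle|\le C_M\,\beta^a\big|P^{(a,b)}_{\ell-(a+b)/2}(\cos\beta)\big| .$$
Now use the estimate $P_n^{(a,b)}(\cos\beta)=O(n^{-1/2}\beta^{-a-1/2})$ for $1/n\le\beta\le\pi/2$ [Sz, Theorem 7.32.2]. For smaller $\beta$ the claim is trivial. ∎

Let $A:V_\ell\to\mathcal X\otimes\mathcal Y$ be linear and equivariant. Its *marginals* are the invariant positive operators
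$$\sigma=\frac1N\sum_m(AY_{\ell m})(AY_{\ell m})^*\ \text{ on }\mathcal X,\qquad\sigma'=\frac1N\sum_m(AY_{\ell m})^*(AY_{\ell m})\ \text{ on }\mathcal Y.$$

**Lemma 7.** *The linear map $\Phi(u\otimes u')=(Au)(Au')^*$ satisfies $\|\Phi(B)\|^2\le N\|\sigma\|^2\|B\|^2$ for every symmetric $B\in V_\ell\otimes V_\ell$.*

*Proof.* The operator $\Psi=\Phi^*\Phi$ acts on spin $L$ as a scalar $\lambda_L\ge0$. Since $\Phi(I)=N\sigma$, we have $\lambda_0=N\|\sigma\|^2$.

If $B$ and $B'$ are positive semidefinite, then so are $\Phi B$ and $\Phi B'$, and hence $\langle\Psi B,B'\rangle\ge0$. Thus $\Psi$ preserves the order on symmetric matrices. Apply $\Psi$ to $-\|B\|_{op}I\le B\le\|B\|_{op}I$, with $B\neq 0$ of even spin $L$. This gives $\lambda_L\le\lambda_0$. ∎

The next lemma is the main mechanism. Together with Lemma 6, it says that contracting over a factor of spin comparable to $\ell$ leaves a tensor of essentially bounded spin.

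**Lemma 8.** *Let $A:V_\ell\to\mathcal X\otimes\mathcal Y$ and $A':V_\ell\to\mathcal X'\otimes\mathcal Y$ be equivariant, with operator norms at most $1$. Suppose all spins in $\mathcal Y$ are at least $\eta\ell$, where $0<\eta\le1$. Put $Q(u\otimes u')=(Au)(A'u')^*$.*

(a) *For a unit vector $u$, $\ \sum_{L>K}\|Q(u\otimes u)_L\|^2\le\eta^{-1}\sup_{L>K}\theta(u,L)$.*

(b) *For i.i.d. random unit vectors $u,u'$, $\ \mathbb E\|Q(u\otimes u')\|^2\le\eta^{-1}\mathbb E\langle u,u'\rangle^2$.*

*Proof.* Let $\sigma'_A$ and $\sigma'_{A'}$ be the two marginals on $\mathcal Y$. Each has trace at most $1$, and each of its nonzero eigenvalues has multiplicity at least $2\eta\ell+1\ge\eta N$. So each has squared Hilbert–Schmidt norm at most $(\eta N)^{-1}$.

(a) The operator $Q^*Q$ acts on spin $L$ as a scalar $\lambda_L\ge0$, and
$$\sum_L(2L+1)\lambda_L=\|Q\|^2=N^2\langle\sigma'_A,\sigma'_{A'}\rangle\le N/\eta .$$
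The quantity to be bounded equals $N^{-1}\sum_{L>K}(2L+1)\lambda_L\theta(u,L)$.

(b) Put $B=\mathbb E\,u\otimes u$, so that $\|B\|^2=\mathbb E\langle u,u'\rangle^2$. By independence,
$$\mathbb E\|Q(u\otimes u')\|^2=\big\langle\mathbb E(Au)^*(Au),\ \mathbb E(A'u)^*(A'u)\big\rangle .$$
By Lemma 7, with the two tensor factors exchanged, each argument has norm at most $\eta^{-1/2}\|B\|$. ∎

**Lemma 9.** *Let $A:V_\ell\to\mathcal X\otimes\mathcal Y$ be equivariant with $\|A\|_{op}\le1$, where $\mathcal X,\mathcal Y$ are arbitrary. Suppose $\|\sigma\|,\|\sigma'\|\le\delta$. Then for all unit $u$ and all $K\ge0$,*
$$\|(Au)(Au)^*\|^2\le C\Big(\delta^2\sum_{L\le K}(2L+1)\theta(u,L)+\sup_{L>K}\theta(u,L)\Big).$$

*Proof.* Let $P$ project $\mathcal Y$ onto the spins at least $\ell/2$. Write $A=A_1+A_2$, where $A_1u=(Au)P$. By the triangle rule, $A_2$ involves only spins at least $\ell/2$ in $\mathcal X$. The marginals of $A_1$ and $A_2$ on $\mathcal X$ are dominated by $\sigma$, and those on $\mathcal Y$ are compressions of $\sigma'$. So all four have norm at most $\delta$.

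For $A_1$, split $u\otimes u$ into its parts of spin $\le K$ and spin $>K$. Bound the first by Lemma 7 and the second by Lemma 8(a). For $A_2$, do the same with $\mathcal X$ and $\mathcal Y$ exchanged. Finally, $\|xx^*\|^{1/2}=\|x^*x\|^{1/2}$ is the Schatten $4$-norm of $x$, so the triangle inequality combines the two bounds. ∎

## 5. Proof of Theorem 2

For $u\in V_\ell$ write
$$\xi(u)=C_\ell^{-1/2}\langle T,u\rangle=\sum_{n=1}^qI_n(A_nu).\tag{8}$$
The maps $A_n:V_\ell\to\mathfrak h^{\odot n}$ are equivariant. By Schur's lemma they are multiples of isometries, and $\sum_n n!\|A_n\|_{op}^2=1$. Let $\sigma_{n,r}$ be the marginal of $A_n$ on $\mathfrak h^{\otimes r}$, and put
$$\delta_\ell=\max_{1\le r<n\le q}\|\sigma_{n,r}\|\le1 .$$

**Step 1: small marginals imply Gaussianity.** Apply Lemma 9 to $A_n$ with $u=Y_{\ell0}$ and $K=\lceil1/\delta_\ell\rceil$, or $K=2\ell$ if $\delta_\ell=0$. By Lemma 6(a),
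$$\|A_nu\otimes_rA_nu\|^2\le C(\delta_\ell+\ell^{-1/2})\qquad(1\le r<n).$$
Then (5) gives
$$d_{TV}(X_\ell(o),\zeta)\le C_q(\delta_\ell+\ell^{-1/2})^{1/4}.\tag{9}$$

If $\delta_\ell\to0$, we may use Lemma 6(b) instead, letting first $\ell\to\infty$ and then $K\to\infty$. This shows $\xi(u_\ell)\Rightarrow\zeta$ for all unit vectors $u_\ell\in V_\ell^M$. Statement 4 follows by the Cramér–Wold device.

**Step 2: small cosmic variance implies small marginals.** We prove
$$\delta_\ell\le C_q\,v_\ell^{1/(4q)}.\tag{10}$$
The method, reading tensor norms from the growth of $L^p$ norms, is in the spirit of [La], [AW].

We may assume $v_\ell\le 4^{-q}$. Consider the $\mathbb R^N$-valued polynomial $\mathbf a=N^{-1/2}(\xi(Y_{\ell m}))_m$, for which $|\mathbf a|^2=S_\ell$. Fix a finite $p$ with $2\le p\le v_\ell^{-1/(2q)}$. Hypercontractivity gives
$$\|\mathbf a\|_p^2\le\|S_\ell\|_p\le1+p^qv_\ell^{1/2}\le2 .$$
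Conditioning on finitely many Gaussian coordinates does not increase $\|\mathbf a\|_p$, and the resulting kernels converge to the original ones. So, in deducing (11) below from $\|\mathbf a\|_p\le\sqrt2$, we may assume that $W$ is finite dimensional.

Let $W_1,W_2,\dots$ be independent copies of $W$. The map $t\mapsto\mathbf a(W\cos t+W_1\sin t)$ is an $L^p$-valued trigonometric polynomial of degree at most $q$, and its norm is constant. Bernstein's inequality at $t=0$ gives $\|D\mathbf a(W)[W_1]\|_p\le q\|\mathbf a\|_p$. Repeating this in the variable $W$ gives
$$\big\|D^r\mathbf a(W)[W_1\otimes\dots\otimes W_r]\big\|_p\le\sqrt2\,q^r .$$

For a fixed tensor $h$, conditioning on $W_1,\dots,W_{r-1}$ shows that
$$\|\langle h,W_1\otimes\dots\otimes W_r\rangle\|_p\ge\|\zeta\|_p\|h\|\ge c\sqrt p\,\|h\| .$$
For fixed $W$, view $D^r\mathbf a(W)$ as an operator $\mathfrak h^{\otimes r}\to\mathbb R^N$. Apply the last inequality to $h=D^r\mathbf a(W)^*z$, with a unit vector $z$ that maximizes $\|h\|$. Integrating over $W$ yields $\mathbb E\|D^r\mathbf a\|_{op}^2\le C_q/p$.

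By orthogonality of chaoses, for every unit $h\in\mathfrak h^{\otimes r}$ and every $n>r$,
$$\langle h,\sigma_{n,r}h\rangle\le\mathbb E\big|D^r\mathbf a[h]\big|^2\le C_q/p .\tag{11}$$
Since $\operatorname{tr}\sigma_{n,r}\le1$, we get $\|\sigma_{n,r}\|^2\le C_q/p$. Taking $p$ as large as allowed proves (10).

**Conclusion.** Inequalities (9) and (10) give the total variation bound. Steps 1 and 2 give $1\Rightarrow(\delta_\ell\to0)\Rightarrow4\Rightarrow2$. Hypercontractivity gives $2\Rightarrow3$, and Theorem 1 gives $3\Rightarrow1$. ∎

We record for later use that all four statements are equivalent to $\delta_\ell\to0$.

## 6. Proof of Theorem 3

Fix a unit vector $t\in\mathbb R^{2M+1}$. Put $u=\sum_mt_mY_{\ell m}$ and $u_x=g_xu$, so that $\langle t,\alpha_\ell(x)\rangle=\xi(u_x)$. All objects below are sequences indexed by $\ell$.

Call a sequence of linear maps $A:V_\ell\to\mathcal X$ *tame* if:

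* the operator norms are bounded; and
* for some fixed $K$, each $A$ has only spins $\le K$ under the action $A\mapsto gAg^{-1}$.

Bounded sequences of equivariant maps are tame, with $K=0$.

**Lemma 10.** *Let $A:V_\ell\to\mathcal X\otimes\mathcal Y$ and $A':V_\ell\to\mathcal X'\otimes\mathcal Y$ be tame. Suppose all spins in $\mathcal Y$ are at least $\eta\ell$, with $\eta>0$ fixed. Put $Q(x,y)=(Au_x)(A'u_y)^*$.*

(a) *If $x,y$ are independent and uniform in $D_\ell$, then $\mathbb E\|Q(x,y)\|^2\to0$.*

(b) *For every $\varepsilon>0$ there is a sequence of tensors $Q_0$, with bounded norms and bounded spins, such that $\sup_{x\in D_\ell}\|Q(x,x)-Q_0\|\le\varepsilon$ for large $\ell$.*

*Proof.* First suppose that $A$ and $A'$ are equivariant. Since $\ell r_\ell\to\infty$, we have $\ell\operatorname{dist}(x,y)\to\infty$ in probability. So (a) follows from Lemmas 8(b) and 6(c).

For (b), let $Q_0$ be the part of $Q(o,o)$ of spin at most $K_1$. By Lemmas 8(a) and 6(b), a large fixed $K_1$ makes $\|Q(o,o)-Q_0\|\le\varepsilon/2$ for all $\ell$. Now $Q(x,x)=g_xQ(o,o)$, and $\|g_xQ_0-Q_0\|\le K_1r_\ell\|Q_0\|\to0$.

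In general, let $\mathcal E\subset L^2(SO(3))$ be the finite-dimensional space of matrix coefficients of spin at most $K$, with the left regular action. Define
$$\tilde A:V_\ell\to\mathcal E\otimes\mathcal X\otimes\mathcal Y,\qquad(\tilde Aw)(g)=gAg^{-1}w .$$
This map is equivariant and $\|\tilde A\|_{op}\le\|A\|_{op}$. We recover $A$ by evaluation at the identity. That evaluation is contraction with a fixed vector of $\mathcal E$, so it is bounded and raises spins by at most $K$. Apply the equivariant case to $\tilde A,\tilde A'$ and then evaluate. ∎

A *network* on $k$ vertices consists of representations $\mathcal Y_{ij}=\mathcal Y_{ji}$ for $i\ne j$, and tame maps
$$A_i:V_\ell\to\bigotimes_{j\ne i}\mathcal Y_{ij}.$$
An empty tensor product is $\mathbb R$. The value $\mathcal N(u_1,\dots,u_k)$ is the complete contraction of $\bigotimes_iA_iu_i$. Its modulus is at most $\prod_i\|A_iu_i\|$.

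Given a partition $\rho$ of $\{1,\dots,k\}$, choose one independent uniform point $x_B\in D_\ell$ for each block $B$. Set $u_i=u_{x_B}$ for $i\in B$, and let $\mathcal N[\rho]$ be the expected value of the network.

Let $\mathcal L_k$ be the linear span of the functions $\rho\mapsto\mathbf 1\{\pi\text{ refines }\rho\}$, where $\pi$ runs over the pairings of $\{1,\dots,k\}$. Thus $\mathcal L_k=\{0\}$ for odd $k$.

**Lemma 11.** *For every network, the distance from the function $\mathcal N[\cdot]$ to $\mathcal L_k$ tends to $0$.*

*Proof.* We use induction on $k$. For $k=1$, the space of maps $V_\ell\to\mathbb R$ has pure spin $\ell$, so a tame map vanishes for large $\ell$.

Let $k\ge2$. By tameness, the range of $A_1$ has only spins at least $\ell/2$ once $\ell$ is large. Let $P_j$ project $\mathcal Y_{1j}$ onto the spins at least $\ell/(2k)$. The triangle rule gives $\prod_{j\ge2}(1-P_j)A_1=0$. Hence
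$$A_1=\sum_{j=2}^kP_j\prod_{2\le i<j}(1-P_i)\,A_1 ,$$
and each summand is tame. By linearity and relabelling, we may therefore assume that all spins in $\mathcal Y_{12}$ are at least $\ell/(2k)$.

Contract vertices $1$ and $2$ over $\mathcal Y_{12}$. If they lie in different blocks of $\rho$, then $\mathcal N[\rho]\to0$ by Lemma 10(a). If they lie in the same block, replace their contraction by the tensor $Q_0$ of Lemma 10(b). This changes $\mathcal N[\rho]$ by $O(\varepsilon)$.

If $k=2$, then $Q_0$ is a number and we are done. Otherwise, absorb $Q_0$ into vertex $3$ by contracting over $\mathcal Y_{13}\otimes\mathcal Y_{23}$. The new edge between $3$ and $j>3$ is $\mathcal Y_{1j}\otimes\mathcal Y_{2j}\otimes\mathcal Y_{3j}$. The new map at vertex $3$ is tame, because contraction is bilinear and equivariant, and $Q_0$ has bounded norm and spin. We obtain a network $\mathcal N'$ on $\{3,\dots,k\}$ such that
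$$\mathcal N[\rho]=\mathbf 1\{1\sim_\rho2\}\,\mathcal N'\big[\rho|_{\{3,\dots,k\}}\big]+O(\varepsilon)+o(1).$$
Apply the induction hypothesis to $\mathcal N'$, and then let $\varepsilon\to0$. ∎

**Proof of (2) for polynomial fields.** Let $m_j$ be the average of $\xi(u_x)^j$ over $x\in D_\ell$. By (8) and the diagram formula, the function
$$\rho\mapsto\mathbb E\prod_{B\in\rho}m_{|B|}$$
is a fixed finite linear combination of functions $\mathcal N[\rho]$. By Lemma 11 it is within $o(1)$ of $\mathcal L_k$.

This function is also invariant under permutations of $\{1,\dots,k\}$. Let $n_j=\mathbb E\zeta^j$, which is the number of pairings of $j$ points. The number of pairings refining $\rho$ is $\prod_Bn_{|B|}$. Averaging over permutations therefore gives numbers $d_{k,\ell}$, independent of $\rho$, such that
$$\mathbb E\prod_{B\in\rho}m_{|B|}=d_{k,\ell}\prod_{B\in\rho}n_{|B|}+o(1).$$

Take $k=2j$. For odd $j$ this gives $\mathbb Em_j^2\to0$. For even $j$ it gives
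$$\mathbb E\big(m_j-n_jm_2^{j/2}\big)^2=d_{2j,\ell}\,(n_j^2-2n_j^2+n_j^2)+o(1)\to0 .$$
Since $t$ was arbitrary, polarization shows that each mixed moment of $\mu_\ell$ differs from that of $\mathsf N(0,\Sigma_\ell)$ by a quantity tending to $0$ in probability.

The matrices $\Sigma_\ell$ are bounded in $L^2$ by hypercontractivity. Gaussian laws are determined by their moments. By compactness, convergence of all these moment differences implies $\mathcal W_2$-convergence uniformly over bounded sets of covariance matrices. Thus $\mathcal W_2(\mu_\ell,\mathsf N(0,\Sigma_\ell))\to0$ in probability. Its square is at most $4\operatorname{tr}\Sigma_\ell$, which is uniformly integrable. This proves (2).

**Proof of (2) for noise-stable fields.** Replace $\alpha_\ell$ by $J_q\alpha_\ell$, and call the resulting objects $\mu_\ell^q$ and $\Sigma_\ell^q$. The polynomial case applies to them. Coupling through the same point $x$ gives
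$$\mathbb E\,\mathcal W_2(\mu_\ell,\mu_\ell^q)^2\le(2M+1)\|X_\ell(o)-J_qX_\ell(o)\|_2^2 .$$
The same bound holds for $\mathsf N(0,\Sigma_\ell)$ and $\mathsf N(0,\Sigma_\ell^q)$: couple them by a centred Gaussian vector with the same joint second moments. Let $\ell\to\infty$ and then $q\to\infty$.

The same approximation shows that the variables $R_\ell$, which have mean $1$, are uniformly integrable.

**(a)** By isotropy, the law of $\alpha_\ell(o)$ is $\mathbb E\mu_\ell$. Now use (2) and the convexity of $\mathcal W_2^2$.

**(b)** Along any subsequence on which $R_\ell\Rightarrow R$, part (a) gives $X_\ell(o)\Rightarrow\sqrt R\,\zeta$. Uniform integrability gives $\mathbb ER=1$. Conversely, realize a given $R$ as a function of a rotation-invariant Gaussian coordinate independent of $G$. The field $\sqrt R\,G$ is noise stable and has the required law.

**(c)** By uniqueness of Laplace transforms, $\sqrt R\,\zeta$ is standard normal only if $R=1$. This proves the equivalence. If $\kappa_\ell\to0$, Fatou's lemma gives $3\mathbb ER^2\le3$ for every subsequential limit $R$. Since $\mathbb ER=1$, this forces $R=1$.

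**(d)** Let $G$ be smooth. Let $\mathbf n$ be the direction of an independent standard Gaussian vector in $\mathbb R^3$, on which rotations act in the usual way. Put $T=\sum_i\mathbf n_i\,\mathsf L_iG$. This field is covariant. It is noise stable, because the $\mathbf n_i$ are fixed $L^2$ variables independent of $G$.

Given $\mathbf n$, the variable $S_\ell$ is distributed as $\sum_mm^2\zeta_m^2/\sum_mm^2$, with i.i.d. standard normal $\zeta_m$. Hence $v_\ell=O(1/\ell)$. Given $\mathbf n$, the variable $X_\ell(o)$ is Gaussian with variance $\frac32|\mathbf n\times o|^2$. So its law is the same non-Gaussian mixture for every $\ell$. ∎

## 7. Local models

Multiplying Legendre series gives, for $1\le p<q$,
$$c_\ell^{(q)}=\sum_j\gamma_j^{(p)}\sum_k(2k+1)\tau(j,k,\ell)\,c_k^{(q-p)}.\tag{12}$$
The inner weights $(2k+1)\tau(j,k,\ell)$ sum to $1$ and vanish unless $|k-\ell|\le j$. By the definition of the chain, the $j$-th term of (12), divided by $c_\ell^{(q)}$, equals
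$$\pi_p(j\mid\ell):=\mathbb P(Z_p=j\mid Z_q=\ell).$$
The term $j=0$ with $p=1$ shows that
$$c_\ell^{(n)}\ge\gamma_0\,c_\ell^{(n-1)}.\tag{13}$$

### Proof of Theorem 4

Write $G(y)=W(h_y)$. For $T=F(G)$, the top kernel $A_qu$ is a constant multiple of $\int h_y^{\otimes q}u(y)\,dy$. By (13), its share of the variance, $q!\|A_q\|^2_{op}$, is bounded below.

The marginal $\sigma_{q,p}$ is supported on the closed span of the vectors $h_y^{\otimes p}$. This is the closure of an equivariant image of $L^2(S^2)$, so it contains each spin at most once. The spin-$j$ parts of $h_y^{\otimes p}$ and $h_z^{\otimes p}$ have inner product $\gamma_j^{(p)}P_j(y\cdot z)$. Therefore the trace of $\sigma_{q,p}$ on spin $j$ is proportional to
$$\gamma_j^{(p)}\cdot\frac12\int_{-1}^1P_j\,\Gamma^{q-p}P_\ell ,$$
which is the $j$-th term of (12). By Schur's lemma,
$$\|\sigma_{q,p}\|^2=\|A_q\|_{op}^4\sum_j\frac{\pi_p(j\mid\ell)^2}{2j+1}.\tag{14}$$
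Since $\sum_j\pi_p(j\mid\ell)=1$, this tends to $0$ if and only if $\pi_p(j\mid\ell)\to0$ for each fixed $j$.

Suppose HFG holds. Then $\delta_\ell\to0$ by Section 5, so every $\pi_p(j\mid\ell)\to0$. Take $p=1$ and $j=|d|$, and keep only the term $k=\ell+d$ in (12). By (4), its weight $(2k+1)\tau(j,k,\ell)$ tends to $b_{|d|}>0$. This gives (3).

Conversely, (3) and (13) give $c^{(n)}_{\ell+d}=o(c_\ell^{(q)})$ for all $1\le n<q$ and all $d$. Hence $\|A_n\|_{op}\to0$ for $n<q$, and every $\pi_p(j\mid\ell)\to0$. By (14), $\delta_\ell\to0$, so HFG holds. This proves the equivalences and Conjecture A.

To see that (1) is not necessary, take $q=2$ and $\gamma_\ell\propto e^{-\ell^3}$. In the sum
$$\gamma^{(2)}_\ell=\sum_{j+k\ge\ell}\gamma_j\gamma_k(2\ell+1)\tau(j,k,\ell),$$
the term $(j,k)=(\lfloor\ell/2\rfloor,\lceil\ell/2\rceil)$ is at least $c\,\ell^{-1/2}e^{-\ell^3/4-\ell}$. So (3) holds.

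For $\ell=2n$, the term $(n,n)$ is at least $c\,n^{-1/2}e^{-2n^3}$, while all other terms sum to $O(ne^{-2n^3-6n})$. Thus $\pi_1(n\mid2n)\to1$, and (1) fails. ∎

### Proof of Theorem 5

**Step 1: the spectrum.** We claim that
$$c_\ell^{(n)}\sim n\,c_\ell\ \text{ for each fixed }n,\qquad c_\ell^{(n)}\le Cn^{1+\alpha}c_\ell\ \text{ for all }n,\ell\ge1.\tag{15}$$

For the first claim, use induction on $n$ and the identity
$$c_\ell^{(n)}=\sum_{j,k}\gamma_j\gamma_k^{(n-1)}\tau(j,k,\ell).$$
The terms with $k\ge j$ have $k\ge\ell/2$. So the sum
$$c_\ell^{-1}\sum_{k\ge j}(2k+1)\tau(j,k,\ell)\,c_k^{(n-1)}$$
is bounded uniformly in $j$ and $\ell$. For fixed $j$ it tends to $n-1$. By dominated convergence, the terms with $k\geq j$ contribute $(n-1+o(1))c_\ell$. In the same way, the terms with $j>k$ contribute $(1+o(1))c_\ell$.

For the second claim, split $\Gamma=\Gamma_<+\Gamma_\ge$ at Legendre degree $\ell/n$. Coefficientwise,
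$$\Gamma^n\le\Gamma_<^n+n\,\Gamma_\ge\Gamma^{n-1},$$
and $\Gamma_<^n$ has degree less than $\ell$. Hence $c_\ell^{(n)}\le n\max_{k\ge\ell/n}c_k\le Cn^{1+\alpha}c_\ell$.

By (15), $F(G)$ is noise stable and
$$\mathbb Ea_{\ell0}^2/c_\ell\to\sum_nn\,n!\beta_n^2=\mathbb EF'(G(o))^2 .\tag{16}$$
Applying (16) to the tails of the Hermite series reduces the theorem to the case where $F$ is a polynomial, of degree $q$ say.

**Step 2: linearization.** Write $G=G_1+G_2$, where $G_1$ consists of the multipoles of degree at most $K$. Put
$$\psi(y)=\mathbb E[F'(G(y))\mid G_1].$$
This is a polynomial in $G_1(y)$, so it contains only harmonics of degree at most $qK$. Conditionally on $G_1$, the orthogonal projection of $a_{\ell0}$ onto the first chaos of $G_2$ is
$$a'_\ell=\int\psi\,G_2\,Y_{\ell0}\,dy .$$
Given $G_1$, this variable is centred Gaussian with variance
$$\sum_{k>K}c_k\|(\psi Y_{\ell0})_k\|^2=(1+o(1))\,c_\ell\int\psi^2Y_{\ell0}^2\,dy .$$
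The $o(1)$ is bounded deterministically, because only $|k-\ell|\le qK$ occur.

Laplace's asymptotic formula for $P_\ell$ shows that $Y_{\ell0}^2\,dy\to d\nu$ weakly. Hence
$$a'_\ell/\sqrt{c_\ell}\Rightarrow\zeta\Big(\int\psi^2d\nu\Big)^{1/2},\qquad \mathbb E(a'_\ell)^2/c_\ell\to\mathbb E\psi(o)^2 .$$
By orthogonality and (16),
$$\lim_{\ell\to\infty}\mathbb E(a_{\ell0}-a'_\ell)^2/c_\ell=\mathbb E\big(F'(G(o))-\psi(o)\big)^2 .$$
The right side tends to $0$ as $K\to\infty$, by martingale convergence. By isotropy it also equals $\mathbb E\int(F'(G)-\psi)^2d\nu$. Letting $K\to\infty$ completes the proof. ∎

## 8. A remaining question

Theorem 1 holds for every isotropic field, whereas the implication from $\kappa_\ell\to0$ to HFG is proved here only for noise-stable fields. I do not know whether it holds in general. It would imply that every deterministic sequence of $L^2$-normalized spherical harmonics of growing degree, with kurtosis tending to $3$, has a Gaussian limiting value distribution.

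## References

[AW] R. Adamczak, P. Wolff, Concentration inequalities for non-Lipschitz functions with bounded derivatives of higher order, *Probab. Theory Related Fields* 162 (2015).

[BKS] I. Benjamini, G. Kalai, O. Schramm, Noise sensitivity of Boolean functions and applications to percolation, *Publ. Math. IHÉS* 90 (1999).

[BLM] L. Beghin, N. Leonenko, D. Marinucci, Grey random fields on the sphere, arXiv:2610.11806.

[BM] P. Baldi, D. Marinucci, Some characterizations of the spherical harmonics coefficients for isotropic random fields, *Statist. Probab. Lett.* 77 (2007).

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[La] R. Latała, Estimates of moments and tails of Gaussian chaoses, *Ann. Probab.* 34 (2006).

[MP1] D. Marinucci, G. Peccati, Group representations and high-resolution central limit theorems for subordinated spherical random fields, *Bernoulli* 16 (2010). The conjectures are named as in arXiv:0706.2851.

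[MP2] D. Marinucci, G. Peccati, Ergodicity and Gaussianity for spherical random fields, *J. Math. Phys.* 51 (2010); arXiv:0911.2502.

[MP3] D. Marinucci, G. Peccati, High-frequency asymptotics for subordinated isotropic fields on an Abelian compact group, arXiv:math/0607044.

[NP] I. Nourdin, G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.

[NuP] D. Nualart, G. Peccati, Central limit theorems for sequences of multiple stochastic integrals, *Ann. Probab.* 33 (2005).

[Sz] G. Szegő, *Orthogonal Polynomials*, 4th ed., American Mathematical Society, 1975.

[VMK] D. A. Varshalovich, A. N. Moskalev, V. K. Khersonskii, *Quantum Theory of Angular Momentum*, World Scientific, 1988.

[We] L. R. Welch, Lower bounds on the maximum cross correlation of signals, *IEEE Trans. Inform. Theory* 20 (1974).
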